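# Diffraction by an Obstacle of Arbitrary Continuous Curvature: The Uniform Green Function and the Limit of Validity of Keller's Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the short-wavelength Green function in the shadow of an ideal convex obstacle in the plane, assuming only that the curvature $\kappa$ is positive and continuous. The result is proved for the Helmholtz equation itself, and its relative error is controlled uniformly from the glancing ray into the deep shadow. Each creeping path contributes the familiar Fresnel and Fock factors times a new factor $e^{-\Theta}$, where $\Theta$ is an explicit quadratic form in the increments of $\log\kappa$. It follows that Keller's formula is asymptotically exact if and only if $\int|\kappa(s+\tau)-\kappa(s)|^2ds=o(\tau)$ on the creeping section. It holds for Hölder continuous curvature of exponent $\alpha>1/2$ and can fail at $\alpha=1/2$. For $\alpha<1/2$ it can overestimate the field by a factor exponential in $k^{(1-2\alpha)/3}$, where $k$ is the wave number.

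## 1. Introduction

For some seventy years the field behind a convex body has been computed from Keller's creeping rays [1]. Schaden and Spruch [2] recast this theory as a path integral for a particle pulled away from a wall by a force proportional to the curvature of the ray. Their main result is a single expression for the radial Green function in the penumbra and the umbra. It requires a creeping section of constant curvature, and it is an approximation without an error estimate. For variable curvature they outline a numerical procedure.

Much is known about variable curvature when the boundary is smooth. The penumbra is described by the functions of Fock and Pekeris [3], and formal uniform expressions are in common use [4]. The parametrix of Melrose and Taylor [5] is rigorous, but its remainder is $O(k^{-\infty})$, as is the entire field in the umbra. There, Keller's asymptotics was justified for smooth plane contours by Filippov and Zayaev [6]. Decay exponential in $k^{1/3}$ was proved by Lebeau [7] for analytic bodies and by Hargé and Lebeau [8] for $C^\infty$ bodies. Isolated singularities of the curvature have been treated by boundary-layer and Kirchhoff methods [9].

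Keller's formula, however, contains no derivative of the curvature. It makes sense whenever $\kappa$ is continuous, and one may ask whether it is then correct. We show that in general it is not. We find the missing factor, and with it the exact class of boundaries for which the formula holds. To our knowledge both results are new.

We work in the plane, that is, with a cylinder of arbitrary cross section. The radial motion solved in [2] is then the only transverse motion.

In Sec. 2 we state the uniform formula and decompose the Green function exactly into contributions of creeping paths. These are evaluated in Sec. 3. Sec. 4 gives the criterion for Keller's formula and an example. The supporting estimates are proved in the appendices.

## 2. The Green Function as a Sum over Creeping Paths

### 2.1 The Paths and the Uniform Formula

The obstacle is bounded and convex. Its boundary $\mathbf Q(s)$ is of class $C^2$, with arc length $s$, tangent $\mathbf t$, outward normal $\mathbf n$ and curvature $\kappa>0$. The Green function $G(\mathbf x,\mathbf y)$ is the outgoing solution of $(\nabla^2+k^2)G=-\delta_{\mathbf x}$ that vanishes on the boundary. In free space it is $G_0(l)=\frac i4H_0^{(1)}(kl)$.

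The points $\mathbf x,\mathbf y$ range over a compact subset of the exterior, and the segment joining them meets or touches the obstacle. Constants $C$ may depend on the obstacle and on this set. Remainders $o(1)$ vanish as $k\to\infty$, uniformly in $\mathbf x$, $\mathbf y$ and the path.

A creeping path $\gamma$ consists of a tangent segment of length $l_x$ from $\mathbf x$, a boundary arc $0\le s\le l_o$, and a tangent segment of length $l_y$ to $\mathbf y$. The arc may wind any number of times in either sense, and we orient $s$ along it. Let $\kappa_x,\kappa_y$ be the curvatures at its ends, and put

$$\omega=e^{-i\pi/6},\qquad \lambda=(k/2)^{1/3},\qquad \xi(s)=\lambda\int_0^s\kappa^{2/3}ds',$$

$$\Xi=\xi(l_o),\qquad \Lambda=\Lambda_x+\Lambda_y,\qquad \Lambda_x=\frac1{4\lambda\kappa_x^{2/3}l_x},\qquad \Lambda_y=\frac1{4\lambda\kappa_y^{2/3}l_y}. \tag{1}$$

The zeros of the Airy function are $-a_n$, with $a_0\approx2.338$ and $a_1\approx4.088$. We write $\Delta_n=a_n-a_0$. The Fresnel and Fock factors are

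$$\mathcal F=\int_0^\infty e^{-\omega\Xi\rho-\bar\omega\Lambda\rho^2}d\rho,\qquad P(\Xi)=\omega\Xi\sum_{n\ge0}\frac{e^{-\omega a_n\Xi}}{\mathrm{Ai}'(-a_n)^2},\qquad P(0)=1. \tag{2}$$

Neither vanishes (Appendix C). Up to a constant, $P(\Xi)/\Xi$ is the Pekeris caret function [3].

We regard $\beta=\frac13\log\kappa$ as a periodic function of $\xi$ and define

$$\Theta=18\,\omega^2\iint_{0<\xi'<\xi<\Xi}[\beta(\xi)-\beta(\xi')]^2\sum_{n\ge1}\frac{e^{-\omega\Delta_n(\xi-\xi')}}{\Delta_n^4}\,d\xi\,d\xi'. \tag{3}$$

The roughness of the curvature is measured by

$$\eta=\sup_{|\xi-\xi'|\le1}|\beta(\xi)-\beta(\xi')|,\qquad E=\iint_{\substack{0<\xi,\xi'<\Xi\\|\xi-\xi'|<1}}[\beta(\xi)-\beta(\xi')]^2d\xi\,d\xi'. \tag{4}$$

Continuity of $\kappa$ gives $\eta\to0$, but $E$ may diverge.

We will show that $G=\sum_\gamma G_\gamma$ exactly for large $k$, with

$$\boxed{\;G_\gamma=\frac{2\omega\lambda\,G_0(l_x)G_0(l_y)e^{ikl_o}}{(\kappa_x\kappa_y)^{1/6}}\;\mathcal F\,P(\Xi)\,\exp\Big[-\Theta+O\Big(\eta E+\frac{l_o}\lambda\Big)+o(1)\Big]\;} \tag{5}$$

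uniformly for $l_o\ge0$, and that

$$E/C-C\eta^2\le\operatorname{Re}\Theta\le|\Theta|\le C(E+\eta^2). \tag{6}$$

The error $\eta E$ is thus small compared with $\Theta$ whenever $\Theta$ matters.

### 2.2 Analytic Continuation in the Normal Coordinate

Write exterior points as $\mathbf Q(s)+z\mathbf n(s)$. For a field $w$ and $v=\mathbf t\cdot\nabla w$, the Helmholtz equation reads

$$\partial_sw=Jv,\qquad \partial_sv=-\partial_z(J\partial_zw)-k^2Jw,\qquad J=1+\kappa z. \tag{7}$$

No derivative of $\kappa$ appears. Following [8,10], we rotate $z$ to the ray $z=e^{i\pi/3}r$, $r>0$.

The free field of a source at $\mathbf p$ is

$$w=G_0(\ell),\qquad v=G_0'(\ell)\,\ell_t/\ell,\qquad \ell^2=\ell_t^2+(\ell_n+z)^2, \tag{8}$$

where $\ell_t=(\mathbf Q-\mathbf p)\cdot\mathbf t$ and $\ell_n=(\mathbf Q-\mathbf p)\cdot\mathbf n$. If $\ell_n\ge0$ and $0\le\arg z\le\pi/3$, both terms of $\ell^2$ have arguments in $[0,2\pi/3]$. Hence $\operatorname{Im}\ell\ge0$ and $2|\ell|^2\ge|\mathbf Q-\mathbf p|^2+|z|^2$. On the rotated ray,

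$$\operatorname{Im}\ell=\frac{\operatorname{Im}\ell^2}{2\operatorname{Re}\ell}\ge\frac{\ell_nr+r^2}{C(1+r)}. \tag{9}$$

The scattered part of $G$ is a single-layer potential with continuous density [11]. For sources on a convex boundary, $\ell_n\ge0$ at every $s$. The scattered field therefore continues to the rotated ray and keeps its boundary values. It decays exponentially there, and its derivatives grow at most logarithmically as $r\to0$. In particular its energy

$$\iint(1+r)\big(|v|^2+|w|^2+|\partial_rw|^2\big)\,dr\,ds$$

is finite.

The incident field has $\ell_n<0$ only on the arc lit by $\mathbf x$, and so it continues outside that arc. It also continues a short distance into the arc, since the branch points $z=-\ell_n\pm i\ell_t$ remain outside the sector.

The quadratic form of the rotated Dirichlet problem is

$$\mathcal Q=\iint\big(\bar J|v|^2+e^{-2\pi i/3}J|\partial_rw|^2-k^2J|w|^2\big),$$

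and

$$-\operatorname{Im}\mathcal Q=\frac{\sqrt3}2\iint\big(\kappa r|v|^2+(1+\kappa r)|\partial_rw|^2+k^2\kappa r|w|^2\big). \tag{10}$$

This controls every part of the energy except $\iint|v|^2$, which is then controlled by $\operatorname{Re}\mathcal Q$. By the Lax–Milgram lemma, the rotated problem with sources is uniquely solvable at finite energy for each $k$. This is true both for periodic $s$ and for $s$ on the whole real line.

### 2.3 The Radial Equation

Let $\tilde\beta$ be the convolution of $\beta(\xi)$ with a smooth even probability density supported in $[-1,1]$. Put $\delta=\beta-\tilde\beta$ and $g=|\delta|+|\tilde\beta'|$, where primes on functions of $\xi$ denote $\partial_\xi$. Then

$$g\le C\eta,\qquad \int_0^\Xi g^2d\xi\le C(E+\eta^2). \tag{11}$$

We introduce the height $\rho=2\lambda^2e^{\tilde\beta}r$ and the forward and backward amplitudes $F=(f_+,f_-)$ by

$$\tfrac12\Big(w\pm\frac v{ik}\Big)=G_0(l_x)\,e^{iks}\,e^{[\tilde\beta(\xi)-\tilde\beta(0)]/2}f_\pm(\xi,\rho). \tag{12}$$

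With $f=f_++f_-$, Eq. (7) is exactly $\mathcal PF=0$, where

$$\mathcal PF=\sigma(\partial_\xi+\tilde\beta'D)F+\omega e^\delta\rho F-\omega e^{-2\delta}\partial_\rho(J\partial_\rho f)\,(1,1)-\frac{2i}\varepsilon(0,f_-). \tag{13}$$

Here $\sigma=\mathrm{diag}(1,-1)$, $D=\rho\partial_\rho+\frac12$, $\varepsilon=\kappa^{2/3}/(2\lambda^2)$ and $J=1+i\omega\varepsilon e^\delta\rho$. We also need $\tilde\varepsilon=\varepsilon e^{-2\delta}=e^{2\tilde\beta}/(2\lambda^2)$, which is smooth. In estimates, $\varepsilon$ stands for $\lambda^{-2}$.

For pairs $U$ whose sum $u=u_++u_-$ vanishes at $\rho=0$, define

$$\|U\|^2=\int_0^\infty\big[(1+\rho)(|u_+|^2+|u_-|^2)+(1+\varepsilon\rho)|\partial_\rho u|^2\big]d\rho .$$

Let $\|\cdot\|_*$ be the dual norm for the bilinear pairing $(U,V)=\int(u_+v_++u_-v_-)d\rho$. For scalars we write $\langle u,v\rangle=\int uv\,d\rho$. Integration by parts gives

$$\partial_\xi(\sigma U,V)=(\mathcal PU,V)-(U,\mathcal P^TV), \tag{14}$$

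where $\mathcal P^T$ is the operator for the reversed path. Such identities extend to locally finite-energy solutions by smoothing in $s$ at fixed $r$.

Let $A=-\partial_\rho^2+\rho$ with the Dirichlet condition. Its orthonormal eigenfunctions are $\psi_n=\mathrm{Ai}(\rho-a_n)/\mathrm{Ai}'(-a_n)$, and we abbreviate $\psi=\psi_0$. To a scalar $f$ we attach the pair

$$[f]=\big(f-\tfrac i2\omega\tilde\varepsilon\,\partial_\rho^2f,\ \tfrac i2\omega\tilde\varepsilon\,\partial_\rho^2f\big).$$

The terms of order one cancel in the second component of Eq. (13), which leaves

$$\mathcal P[f]=\big((\partial_\xi+\tilde\beta'D+\omega A_\delta)f,\ 0\big)+O(\varepsilon),\qquad A_\delta=e^\delta\rho-e^{-2\delta}\partial_\rho^2. \tag{15}$$

The first component is the radial Schrödinger operator of [2] in rotated and rescaled variables.

The remainder in Eq. (15) is measured in $\|\cdot\|_*$. Its constant involves the $L^2(d\rho)$ norms of $\partial_\rho^2f'$ and of $\rho^j\partial_\rho^mf$ for $2j+m\le4$. For $f$ in the domain of $A^2$, bounds on $Af'$ and $A^2f$ suffice. To see this, apply the identity

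$$\int|Au|^2=\int\big(|\partial_\rho^2u|^2+2\rho|\partial_\rho u|^2+\rho^2|u|^2\big)$$

to $f'$, $f$, $Af$ and $\rho f$.

All errors will be controlled by two estimates, proved in Appendix A. Let $k$ be large and $\int e^{2\varphi}\|U\|^2d\xi<\infty$. If $|\varphi'|\le\nu$ for a fixed $\nu<\frac{\sqrt3}2a_0$, then

$$\int e^{2\varphi}\|U\|^2d\xi\le C\int e^{2\varphi}\|\mathcal PU\|_*^2\,d\xi. \tag{16}$$

If $|\varphi'|\le\mu\equiv1/5$ and $(\sigma U,[\psi])=0$ for all $\xi$, then

$$\int e^{2\varphi}\|U\|^2d\xi\le C\int e^{2\varphi}\|\mathcal P_0U\|_*^2\,d\xi,\qquad \mathcal P_0=\mathcal P-\omega a_0\sigma. \tag{17}$$

### 2.4 The Contribution of a Single Path

Unroll the boundary onto the real line. Let $\chi(s)$ be a smooth cutoff that equals one near one copy of the arc lit by $\mathbf x$ and vanishes a short fixed distance beyond it. Let $\zeta(\rho)$ be a smooth cutoff equal to one near $\rho=0$.

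Denote the incident field in the variables of Eq. (12) by $F^i_x$, and put $h=\chi f_x^i(\xi,0)$. Let $Z_x$ be the finite-energy Dirichlet solution of

$$\mathcal PZ_x=\mathcal P[h\zeta]-\chi'\sigma F_x^i,\qquad\text{and set}\qquad F_x=\chi F_x^i-[h\zeta]+Z_x. \tag{18}$$

Outside the lit arc, and slightly into it, $F_x$ solves the homogeneous Dirichlet problem. Taking $\varphi=\nu\min(|\xi|,T)$ in Eq. (16) and letting $T\to\infty$ shows that $e^{\nu|\xi|}\|Z_x\|$ is square integrable.

Return for a moment to the variables $(w,v)$ and sum $F_x$ over all translations by the perimeter. After subtracting the incident field, the sum is a periodic finite-energy solution with the boundary values of the scattered field. By uniqueness, the sum is the continuation of $G(\mathbf x,\cdot)$. We construct $F_y$ from $\mathbf y$ in the same way, with the orientation reversed.

The arcs lit by $\mathbf x$ and $\mathbf y$ are disjoint, since otherwise a tangent line would separate the segment $\mathbf{xy}$ from the obstacle. Erect a normal in each of the two gaps between them. If a gap is a single point, any normal sufficiently close to it serves. By Green's theorem, $G(\mathbf x,\mathbf y)$ is the difference of the fluxes $\int_0^\infty(w_xv_y-v_xw_y)\,dz$ through these normals. By Eq. (8) the integrand is $O(|z|^{-2})$ in the sector, so the contour may be rotated.

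Now insert the sums of translates. By Eq. (14), the flux of a pair of translates is constant between their lit arcs. Beyond them it is also constant, and it vanishes because the waves decay. A pair therefore contributes only if the normal lies between its arcs.

Each relative position of the two arcs is counted once more at one normal than at the other, with the sign of the direction from $\mathbf x$ to $\mathbf y$. These relative positions are precisely the creeping paths. Thus $G=\sum_\gamma G_\gamma$, and Eq. (12) gives

$$G_\gamma=2\omega\lambda\,e^{-[\tilde\beta(0)+\tilde\beta(\Xi)]/2}G_0(l_x)G_0(l_y)e^{ikl_o}\,W,\qquad W=(\sigma F_x,F_y). \tag{19}$$

The number $W$ may be evaluated anywhere in $0\le\xi\le\Xi$. The first exponential equals $(\kappa_x\kappa_y)^{-1/6}(1+o(1))$.

## 3. Asymptotic Evaluation

It suffices to prove Eq. (5) along sequences $k\to\infty$ on which $\Xi$ tends to infinity, to a positive limit, or to zero. Every sequence has a subsequence of one of these kinds, so uniformity follows.

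### 3.1 The Wave near the Point of Tangency

For the incident field $\partial_s\ell_n=\kappa\ell_t$, so $\ell_n=\kappa_xl_xs(1+o(1))$ as $s\to0$. At $z=0$ one has $\partial_s\ell=\ell_t/\ell=1-\ell_n^2/[\ell(\ell+\ell_t)]$. Consequently

$$|h|+|h'|\le C(1+\xi^2),\qquad h\to h_0=e^{-i\xi^3/3}\quad\text{locally in }C^1. \tag{20}$$

For bounded $\xi\ge0$, Eq. (9) gives

$$|F_x^i|\le Ce^{-(\xi+\lambda^{-1/2})\rho/C}. \tag{21}$$

If $(\xi+\lambda^{-1/2})\rho$ is also bounded, then $2\ell_nz+z^2=O(1/k)$. Expanding $\ell$ to first order in this quantity yields

$$F_x^i=\big(e^{-i\xi^3/3-\omega\xi\rho-\bar\omega\Lambda_x\rho^2},\,0\big)+o(1). \tag{22}$$

Put $S_0=(\partial_\xi+\omega A)(h_0\zeta)$, with $A$ acting as a differential expression, and

$$Z_0(\xi)=\int_0^\infty e^{-\omega At}S_0(\xi-t)\,dt.$$

All $\xi$-derivatives of $Z_0$ grow at most polynomially in $L^2(d\rho)$. Since $\omega AZ_0=S_0-Z_0'$, the same is true in the domain of $A$. It is true in the domain of $A^2$ after a multiple of $\rho^2\zeta$ is subtracted. Hence Eq. (15) applies to $Z_0$.

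The term containing $\chi'$ in Eq. (18) is polynomially bounded in $k$ and supported where $|\xi|\ge\lambda/C$. By Eqs. (15) and (20), $\mathcal P(Z_x-[Z_0])$ therefore tends to zero with the weight $\varphi=-|\xi|$. By Eq. (16), so does $Z_x-[Z_0]$.

On compact intervals of $\xi>0$ it follows that $F_x\to(f_0,0)$ in $L^2(d\xi\,d\rho)$, where

$$f_0=h_0e^{-\omega\xi\rho}-h_0\zeta+Z_0 .$$

This function solves $f_0'+\omega Af_0=0$ for all $\xi$ and vanishes at $\rho=0$. Thus $e^{\omega a_n\xi}\langle f_0,\psi_n\rangle$ is constant.

We evaluate the constant as $\xi\to-\infty$, where only the first term of $f_0$ survives. Using $\int_{-\infty}^\infty e^{pt}\mathrm{Ai}(t)\,dt=e^{p^3/3}$ with $p=-\omega\xi$, we recover Fock's solution,

$$f_0=\sum_{n\ge0}\frac{e^{-\omega a_n\xi}\,\psi_n}{\mathrm{Ai}'(-a_n)},\qquad\xi>0. \tag{23}$$

### 3.2 The Deep Shadow

Let $\Xi\to\infty$. Small errors now accumulate over a long interval, so we first correct the lowest mode for its response to the curvature.

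The term of $A_\delta$ linear in $\delta$ is $\delta A_1$, where $A_1=\rho+2\partial_\rho^2=[D,A]$. Thus $A_1\psi=-(A-a_0)D\psi$. Appendix B shows that $D\psi=\sum_{n\ge1}d_n\psi_n$ with $d_n=6/\Delta_n^3$. Define

$$f_1=\sum_{n\ge1}d_ny_n\psi_n,\qquad y_n'+\omega\Delta_ny_n=\omega\Delta_n\delta-\tilde\beta', \tag{24}$$

where $y_n$ is the solution bounded on the real line. Then $|y_n|\le C\eta$ and $|y_n'|\le C\eta\Delta_n$. Since $a_n$ grows like $n^{2/3}$, the sum $\sum a_n^4d_n^2$ converges. Hence $A^2f_1$ and $Af_1'$ are $O(\eta)$ in $L^2(d\rho)$.

For $\Phi=[\psi+f_1]$ the first-order terms in Eq. (15) cancel:

$$\mathcal P_0\Phi=(R,0)+O(\varepsilon),\qquad R=\big(\tilde\beta'D+\omega(A_\delta-A)\big)f_1+\omega(A_\delta-A-\delta A_1)\psi. \tag{25}$$

In particular $R=O(\eta g)$ in $L^2(d\rho)$.

For $\xi\ge1$ we decompose the exact wave as

$$e^{\omega a_0\xi}F_x=c(\xi)\Phi+V,\qquad(\sigma V,[\psi])=0.$$

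This is possible because $(\sigma\Phi,[\psi])=1+O(\varepsilon)$. The remainder obeys $\mathcal P_0V=-c'\sigma\Phi-c\,\mathcal P_0\Phi$. Pair this equation with $[\psi]$ and use Eq. (14). Since $\mathcal P_0^T[\psi]=O(g+\varepsilon)$, we obtain

$$c'=-\big(\langle R,\psi\rangle+O(\varepsilon)\big)c+O(g+\varepsilon)\|V\|. \tag{26}$$

It follows that $\|\mathcal P_0V\|_*\le C(\eta g+\varepsilon)|c|+o(1)\|V\|$.

Let $V_j$ and $g_j$ be the $L^2$ norms of $\|V\|$ and $g$ on $[j,j+1]$, and let $c_j$ be the maximum of $|c|$ there. By the decay found in Sec. 2.4, with $\nu=\frac{\sqrt3}2a_0-\mu/4$, and by Eq. (26), $V_j$ and $c_j$ are $O(e^{\mu j/4})$ for each fixed $k$.

We may therefore apply Eq. (17), with $\varphi=-\mu|\xi-j|$, to $V$ times a cutoff that rises from zero to one on $[1,2]$. The term $o(1)\|V\|$ is absorbed on the left. The other sources on $[1,2]$ are bounded by Sec. 3.1. Hence

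$$V_j\le Ce^{-\mu j}+C\sum_{i\ge2}e^{-\mu|i-j|}(\eta g_i+\varepsilon)\,c_i,\qquad j\ge2. \tag{27}$$

A relative error estimate requires that $c$ cannot become suddenly small. Put

$$\bar c_j=\max_{i\ge2}e^{-\mu|i-j|/2}c_i .$$

Eq. (23) gives $c_2\ge1/C$, so Eq. (27) implies $V_j\le C\bar c_j$. By Eq. (26), $c$ then varies by at most $o(1)\bar c_j$ on $[j,j+1]$.

Suppose the maximum defining $\bar c_j$ were attained at some $i\ne j$. Then $\bar c_i\le e^{\mu|i-j|/2}\bar c_j=c_i$. The neighbor $i'$ of $i$ on the side of $j$ would satisfy $c_{i'}\ge(1-o(1))c_i>e^{-\mu/2}c_i$, contradicting maximality.

Therefore $\bar c_j=c_j$. The amplitude never vanishes, and it changes by a factor $1+o(1)$ over each unit interval. In particular $c(2)\to1/\mathrm{Ai}'(-a_0)$, and

$$V_j/c_j\le Ce^{-\mu j/2}+C\sum_{i\ge2}e^{-\mu|i-j|/2}(\eta g_i+\varepsilon). \tag{28}$$

Divide Eq. (26) by $c$ and integrate from $2$ to $T\le\Xi$. By Eqs. (11) and (28) and the Cauchy–Schwarz inequality, the error terms contribute at most

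$$C\varepsilon T+C\sum_{2\le j\le T}(g_j+\varepsilon)V_j/c_j=O(\eta E+\varepsilon T+\eta).$$

Let $\Theta_T$ denote Eq. (3) with $\Xi$ replaced by $T$. Appendix B shows that

$$\int_0^T\langle R,\psi\rangle\,d\xi=\Theta_T+O(\eta E+\eta^2). \tag{29}$$

Since $\varepsilon\Xi=O(l_o/\lambda)$, we conclude that

$$c(T)=\frac{\exp[-\Theta_T+O(\eta E+l_o/\lambda)+o(1)]}{\mathrm{Ai}'(-a_0)}.$$

The same holds for the wave from $\mathbf y$. We average $W$ over a unit interval around $\Xi/2$, where Eq. (28) makes both remainders $V$ relatively small. The expression (3) is unchanged by reversing the path. Its values for the two halves add up to $\Theta+O(\eta^2)$, because its kernel decays exponentially. Thus

$$W=\frac{e^{-\omega a_0\Xi}}{\mathrm{Ai}'(-a_0)^2}\exp\big[-\Theta+O(\eta E+l_o/\lambda)+o(1)\big]. \tag{30}$$

In this regime $\omega\Xi\mathcal F\to1$ and the term $n=0$ dominates $P$. Eq. (30) is therefore Eq. (5).

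### 3.3 The Penumbra and the Glancing Ray

Now let $\Xi\to\Xi_0<\infty$, so that $\Theta\to0$. If $\Xi_0>0$, we average $W$ over the middle third of the creeping section. Eq. (23) for both waves gives

$$W\to P(\Xi_0)/(\omega\Xi_0). \tag{31}$$

This again is Eq. (5).

For $\Xi_0=0$ there is no room to average. Write $F_x=I_x+Z_x$ with $I_x=F_x^i-[h\zeta]$, and similarly for $\mathbf y$. On $0\le\xi\le1$, the pair $I_x$ satisfies the Dirichlet condition, and $\mathcal PI_x=-\mathcal P[h\zeta]$ is bounded with bounded support in $\rho$. So are the sources of $Z_x$ and $Z_y$. By Eq. (21),

$$\int_0^1\!\!\int_0^\infty\frac{|I_x|^2}{1+\rho}\,d\rho\,d\xi\le C\int_0^1\log\frac2\xi\,d\xi<\infty .$$

The cross term $X=(\sigma I_x,Z_y)$ is thus bounded in $L^1(0,1)$, and by Eq. (14) so is $X'$. Hence

$$X(0)=\int_0^1\big[X-(1-\xi)X'\big]d\xi \tag{32}$$

is bounded. The same argument applies to $(\sigma Z_x,Z_y)$, and on $[-1,0]$ to $(\sigma Z_x,I_y)$. For bounded $\Xi$ we therefore have

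$$W=(\sigma F_x^i,F_y^i)\big|_{\xi=0}+O(1). \tag{33}$$

Let $\Xi\to0$ and rescale $\rho$ by $t=\Xi+\lambda^{-1/2}$. By Eqs. (21) and (22) and dominated convergence, the first term of Eq. (33) is $\mathcal F+o(1/t)$. Appendix C gives $|\mathcal F|\ge1/(Ct)$ and $P(\Xi)\to1$. Thus $W=\mathcal FP\,(1+o(1))$, which completes the proof of Eq. (5).

The argument also gives the correction on the glancing ray. By Sec. 3.1 and dominated convergence in Eq. (32), the $O(1)$ term of Eq. (33) has a limit. This limit depends only on $\Xi_0$ and is continuous for $\Xi_0\ge0$. For $\Xi_0>0$, Eq. (31) identifies it as $[P(\Xi_0)-e^{-i\Xi_0^3/3}]/(\omega\Xi_0)$.

At $l_o=0$, reflection symmetry shows that the flux of the two incident fields through the half-line is exactly half the free Green function. Hence

$$G_\gamma\big|_{l_o=0}=\tfrac12G_0(l_x+l_y)+\frac{2\omega\lambda}{\kappa_x^{1/3}}G_0(l_x)G_0(l_y)\Big[\lim_{\Xi\to0}\frac{P(\Xi)-1}{\omega\Xi}+o(1)\Big]. \tag{34}$$

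The constant is the same for every obstacle. The correction known for the circle [12] therefore holds for any positive continuous curvature.

## 4. The Limit of Validity of Keller's Formula

### 4.1 The Criterion

Fix a path with $l_o>0$. In our notation Keller's formula is

$$K_\gamma=\frac{2\omega\lambda\,G_0(l_x)G_0(l_y)}{(\kappa_x\kappa_y)^{1/6}\mathrm{Ai}'(-a_0)^2}\,e^{ikl_o-\omega a_0\Xi},$$

and Eq. (5) becomes

$$G_\gamma/K_\gamma=\exp[-\Theta+O(\eta E)+o(1)]. \tag{35}$$

Since $E\le2\eta^2\Xi$, the correction to the exponent is $o(\Xi)$, uniformly over the windings. Keller's leading decay rate is thus correct for every obstacle considered here. If one path has a smaller value of $\int\kappa^{2/3}ds$ than all the others, it dominates the sum, and Eq. (35) holds for $G$ itself.

By Eq. (6), the ratio in Eq. (35) tends to one if and only if $E\to0$. To express this condition geometrically, let

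$$S(\tau)=\int_0^{l_o-\tau}|\kappa(s+\tau)-\kappa(s)|^2ds .$$

The triangle inequality gives $S(\tau)\le2S(\tau')+2S(\tau-\tau')$. Therefore

$$S(2\tau)\le4S(\tau),\qquad S(\tau)\le\frac4\tau\int_0^\tau S(\tau')\,d\tau'.$$

The curvature lies between positive constants, so a change of variables and the first inequality show that $E$ is comparable to $\lambda^2\int_0^{1/\lambda}S\,d\tau$. The second inequality then gives

$$\boxed{\;G_\gamma/K_\gamma\to1\quad\Longleftrightarrow\quad S(\tau)=o(\tau)\ \text{ as }\tau\to0.\;} \tag{36}$$

The condition holds if the continuous curvature has bounded variation, or if it is Hölder continuous with exponent $\alpha>1/2$.

For any Hölder exponent $\alpha$ one has $\eta E=O(\lambda^{1-3\alpha})$. The corrected formula $K_\gamma e^{-\Theta}$ therefore has vanishing relative error for all $\alpha>1/3$.

The correction is especially simple at the threshold. Put $t=\int\kappa^{2/3}ds$, and suppose that $\log\kappa$ has finite quadratic variation on the creeping section, in the sense that

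$$\frac1\tau\int\log^2\frac{\kappa(t+\tau)}{\kappa(t)}\,dt\to\mathcal V\qquad(\tau\to0).$$

Then $E$ is bounded, and dominated convergence in Eq. (3) gives

$$G_\gamma/K_\gamma\to\exp\Big(-2\mathcal V\sum_{n\ge1}\Delta_n^{-6}\Big). \tag{37}$$

### 4.2 An Example: Curvature of Weierstrass Type

For $0<\alpha\le1/2$ and a small fixed $a>0$, take

$$\kappa(s)=1+a\sum_{j\ge1}2^{-j\alpha}\cos(2^js).$$

The tangent turns by $\pi$ over the period $\pi$, so the curve closes and bounds a convex obstacle. The curvature is Hölder continuous with exponent $\alpha$, which gives $S(\tau)\le C\tau^{2\alpha}$.

Every arc contains in its interior an interval of length $2\pi\,2^{-j_0}$ for some $j_0$. The increments of the terms with $j\ge j_0$ are orthogonal on this interval, and those of the remaining terms are $O(\tau)$. Keeping only the term with $1\le2^j\tau<2$ gives $S(\tau)\ge\tau^{2\alpha}/C$ for small $\tau$.

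For every fixed path with $l_o>0$ and all large $k$, it follows that

$$e^{-Ck^{(1-2\alpha)/3}}\le|G_\gamma/K_\gamma|\le e^{-k^{(1-2\alpha)/3}/C}, \tag{38}$$

where $C$ now depends on the path. Keller's formula misses a finite factor at $\alpha=1/2$. Below that value it is wrong by more than any power of $k$, however small $a$ may be.

## 5. Discussion and Conclusion

Eq. (5) extends the uniform radial Green function of Schaden and Spruch from constant to arbitrary positive continuous curvature, and it comes with an error estimate. It also shows that the exact planar Green function has no term in the umbra that decays only as a power of $\Xi$, such as the end-point term of [2].

The factor $e^{-\Theta}$ has a simple interpretation. A creeping mode needs a distance of order $k^{-1/3}$ to adjust to the curvature, and it responds to an average of any faster variation. The average of $\kappa$, raised to the power $2/3$, exceeds the average of $\kappa^{2/3}$. Roughness therefore increases the attenuation, as Eq. (6) states. Eq. (3) resolves this effect on all length scales.

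Several ingredients are borrowed. The rotation through $\pi/3$ up to the boundary is due to Hargé and Lebeau [8] and was developed by Sjöstrand and Zworski [10]. It plays the role of the continuation in the curvature used in [2]. The factors $\mathcal F$ and $P$ are classical [3,4], and Eq. (24) is first-order adiabatic perturbation theory. For smooth contours in the umbra we recover the law justified in [6]. What allows us to go further is that Eqs. (16) and (17) hold without any derivative of the curvature.

The proof is confined to the plane, to Dirichlet conditions, and to end points off the boundary. When $\eta E$ does not tend to zero, it determines the additional exponent to relative accuracy $O(\eta)$, but does not give the amplitude to within a factor $1+o(1)$.

## Appendix A. Proof of the Estimates (16) and (17)

Absorb $e^\varphi$ into $U$. The operator becomes $\mathcal P-B\sigma$ with $\operatorname{Re}B=\frac{\sqrt3}2b$. For Eq. (16) we have $|b|\le2\nu/\sqrt3$, and we choose $b_0$ with $2\nu/\sqrt3<b_0<a_0$. For Eq. (17) we have $|b-a_0|<1/4$, and we choose $b_0=a_0+1/2$.

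With a large fixed $M$, put

$$m(\rho)=\min(\rho,M)-b_0,\qquad Y=\bar U+\tfrac{i\sqrt3}2\,\tilde\varepsilon\,m\,(\bar u_-,\bar u_+).$$

The pair $Y$ satisfies the Dirichlet condition and $\|Y\|\le C\|U\|$. We compute $\operatorname{Re}\int((\mathcal P-B\sigma)U,Y)\,d\xi$.

In the pairing with $\bar U$, the operator $\partial_\xi+\tilde\beta'D$ and the term $2i/\varepsilon$ drop out. Also $\operatorname{Re}(\omega J)=\frac{\sqrt3}2(1+\varepsilon e^\delta\rho)$.

In the pairing with the rest of $Y$, the term $2i/\varepsilon$ gives $\sqrt3\,e^{-2\delta}m\operatorname{Re}(u_+\bar u_-)$. The first-order derivatives combine to

$$-\tfrac{\sqrt3}2\,\tilde\varepsilon\,m\,\big(\partial_\xi+\tilde\beta'(\rho\partial_\rho+1)\big)\operatorname{Im}(u_+\bar u_-).$$

After integration by parts this contributes $O(\varepsilon)\int\|U\|^2$, since $\rho\,\partial_\rho m$ is bounded. All remaining terms of this pairing are also $O(\varepsilon)\int\|U\|^2$.

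Up to $O(\eta+\varepsilon)\int\|U\|^2$, the result is $\frac{\sqrt3}2$ times

$$\iint\Big[(1+\varepsilon\rho)|\partial_\rho u|^2+m|u|^2+(\rho-m-b)|u_+|^2+(\rho-m+b)|u_-|^2\Big]d\rho\,d\xi. \tag{39}$$

In both cases $\rho-m\pm b\ge(1+\rho)/C$.

As $M\to\infty$, the bottom of the spectrum of $-\partial_\rho^2+\min(\rho,M)$ tends to $a_0$. If the projection onto $\psi$ is added, it tends to $\min(a_0+1,a_1)=a_0+1$. Both limits follow by compactness, since approximate minimizers are bounded in $H^1$ and cannot escape to large $\rho$.

For Eq. (16), the first two terms of (39) therefore have a non-negative integral once $M$ is large. For Eq. (17), their $\rho$-integral is at least $-|\langle u,\psi\rangle|^2$. The constraint gives $\langle u_+,\psi\rangle=O(\varepsilon)\|U\|$, so this is at least $-\int|u_-|^2d\rho-O(\varepsilon)\|U\|^2$. The loss is covered by the last term of (39), whose coefficient exceeds $2a_0$.

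Thus, up to the small errors already noted, (39) controls $\iint(1+\rho)(|u_+|^2+|u_-|^2)$. Because $m$ is bounded, it then controls the derivative term as well, and hence $\int\|U\|^2$. For large $k$ the errors are absorbed, and the Cauchy–Schwarz inequality gives both estimates.

## Appendix B. The Exponent $\Theta$

The eigenfunctions satisfy $\partial_\rho\psi_n(0)=1$. Pair the differential identity $(A-a_0)\partial_\rho\psi=-\psi$ with $\psi_n$ for $n\ge1$. The boundary term gives $\langle\partial_\rho\psi,\psi_n\rangle=1/\Delta_n$. From $[A,\rho]=-2\partial_\rho$ we then find $\langle\rho\psi,\psi_n\rangle=-2/\Delta_n^2$. Since $(A-a_0)D\psi=-(3\rho-2a_0)\psi$, it follows that $d_n=6/\Delta_n^3$. The antisymmetry of $D$ gives $\langle D\psi,\psi\rangle=0$.

The quadratic term of $A_\delta$ is $\frac12\delta^2[D,A_1]$, and $\langle[D,A_1]\psi,\psi\rangle=2\sum\Delta_nd_n^2$. With $z_n=\omega\Delta_n$, Eq. (25) yields

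$$\langle R,\psi\rangle=\sum_{n\ge1}d_n^2\big[z_n\delta^2-y_n(\tilde\beta'+z_n\delta)\big]+O(\eta g^2). \tag{40}$$

The last term integrates to $O(\eta E+\eta^3)$.

Replace $\beta$ outside $[0,T]$ by its values at the end points, and integrate the sum over the whole line. Its integral changes by $O(\eta^2)$, because $y_n$ depends on its source through an exponentially decaying kernel. Extending the integration in Eq. (3) to the whole line likewise changes $\Theta_T$ by $O(\eta^2)$.

The functions $\delta$ and $\tilde\beta'$ and the distribution $\beta'$ now have compact support. In Fourier space, with frequency $q$, Eq. (24) gives $\hat y_n=\hat\delta-\widehat{\beta'}/(z_n+iq)$. By Plancherel's theorem, the integral of the bracket in Eq. (40) is the integral over $dq/2\pi$ of

$$\frac{|\widehat{\beta'}|^2}{z_n+iq}-iq|\hat\delta|^2-2i\operatorname{Im}\big(\hat\delta\,\overline{\widehat{\beta'}}\big).$$

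This combination is integrable, so we may replace it by its even part. The last two terms are odd, and the smoothing therefore drops out. With the positive measure $dN=|\widehat{\beta'}|^2dq/(2\pi q^2)$, the sum in Eq. (40) integrates to

$$\sum_{n\ge1}\frac{36}{\Delta_n^6}\int\frac{z_nq^2}{z_n^2+q^2}\,dN(q). \tag{41}$$

On the other hand,

$$\int[\beta(\xi+t)-\beta(\xi)]^2d\xi=\int2(1-\cos qt)\,dN,\qquad\int_0^\infty2(1-\cos qt)e^{-z_nt}dt=\frac{2q^2}{z_n(z_n^2+q^2)}.$$

Inserting these in Eq. (3) also gives (41). This proves Eq. (29).

Finally,

$$\frac{z_nq^2}{z_n^2+q^2}=\frac{\Delta_nq^2}{\omega\Delta_n^2+\bar\omega q^2}.$$

The argument of this expression lies in $[-\pi/6,\pi/6]$, and its modulus is comparable to $\Delta_nq^2/(\Delta_n^2+q^2)$. The real part and the modulus of (41) are therefore both comparable to $\int q^2(1+q^2)^{-1}dN$. So is $\int_0^1dt\int2(1-\cos qt)\,dN$, which for $T=\Xi$ equals $E/2+O(\eta^2)$. This proves Eq. (6).

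## Appendix C. The Functions $\mathcal F$ and $P$

Rotating $\rho$ through $-\pi/12$ gives

$$\operatorname{Re}\big(e^{i\pi/12}\mathcal F\big)=\int_0^\infty e^{-pt-\Lambda t^2}\cos pt\,dt,\qquad p=\Xi/\sqrt2 .$$

This is positive, because $e^{-p|t|-\Lambda t^2}$ has a positive Fourier transform. Scaling and compactness then give $|\mathcal F|\ge1/[C(\Xi+\sqrt\Lambda)]$.

For $t>0$, write $\mathrm{Ai}(-t)=\mathcal M\sin\theta$ in terms of the Airy modulus and phase. It is known [13] that $\mathcal M^2|d\theta/dt|=1/\pi$ and that $\mathcal M$ decreases with $t$. The weights $m_n=\mathrm{Ai}'(-a_n)^{-2}$ equal $\pi/|d\theta/dt|$ at $t=a_n$. Since $\theta$ changes by $\pi$ between zeros,

$$m_{n+1}\le a_{n+1}-a_n\le m_n. \tag{42}$$

The differences $m_n-(a_{n+1}-a_n)$ are thus summable. The series in Eq. (2) is consequently $\int_0^\infty e^{-\omega\Xi t}dt+O(1)$, so $P(\Xi)\to1$ as $\Xi\to0$.

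To exclude zeros, put $t_n=\Delta_n\Xi/2$ and treat the terms with $t_n<\pi/2$ separately from the others. Comparing each group with the integral of a decreasing function by Eq. (42), we find

$$\begin{aligned}\operatorname{Re}\frac{e^{\omega a_0\Xi}P}{2\omega}&=\sum_n\frac{\Xi m_n}2\,e^{-\sqrt3t_n}\cos t_n\\&\ge\int_0^{\pi/2}e^{-\sqrt3t}\cos t\,dt-\int_0^\infty e^{-\sqrt3\max(t,\pi/2)}dt\\&\ge\frac{\sqrt3}4-\Big(\frac\pi2+\frac1{\sqrt3}\Big)e^{-\sqrt3\pi/2}>0 .\end{aligned}$$
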